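\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\setkomafont{sectioning}{\rmfamily\bfseries}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\ID}{\mathbb D}
\newcommand{\IP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\Dif}{\mathrm D}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title{Equilibria for the $N$--vortex--problem with arbitrary vorticities}
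\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary configurations of $N$ point vortices in a bounded planar domain $\Omega$, that is, critical points of the Kirchhoff--Routh path function $H_\Omega$. Kuhl obtained such a point in multiply connected domains under two conditions on the vorticities $\Gamma_i$: a quadratic inequality, and the absence of resonant sets $C$, on which $\sum_{i<j\in C}\Gamma_i\Gamma_j=0$.

We drop both conditions. For arbitrary vorticities, $p$ of them positive and $q$ negative, a generic domain with $k_0\ge2$ holes carries at least $(k_0+p-2)!\,(k_0+q-2)!/((k_0-2)!)^2$ nondegenerate equilibria. With a sufficiently strong circulation, every multiply connected domain carries an equilibrium. In simply connected domains, by contrast, we give an example in which a resonance destroys all equilibria.
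\end{abstract}

\tableofcontents

\section{Introduction}

Point vortices $z_i=(x_i,y_i)$ with vorticities $\Gamma_1,\dots,\Gamma_N\in\IR\setminus\{0\}$ move in a bounded domain $\Omega\subset\IC$ according to
\[
\Gamma_i\dot x_i=\frac{\partial H_\Omega}{\partial y_i},\qquad
\Gamma_i\dot y_i=-\frac{\partial H_\Omega}{\partial x_i},\qquad
H_\Omega(z)=\sum_{j}\Gamma_j^2h(z_j)+\sum_{i\ne j}\Gamma_i\Gamma_jG(z_i,z_j),
\]
see \cite{fg,mp}. Here $G$ is the Dirichlet or a hydrodynamic Green's function and $h$ is its Robin function. The equilibria are the critical points of $H_\Omega$ on the space $\CF_N\Omega$ of $N$--tuples of distinct points of $\Omega$.

For equal vorticities, del Pino, Kowalczyk and Musso \cite{dkm} found equilibria in all multiply connected domains. Vortices of both signs were treated by Bartolucci and Pistoia \cite{bapi} for $N=2$, and by Bartsch, Pistoia and Weth \cite{bpw} and Bartsch and Pistoia \cite{bp} for $N\le4$. The work closest to ours is that of Kuhl \cite{kuhl}, who allows every $N$. He assumes that
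\begin{equation}\label{adm}
\sum_{\substack{i,j\in C\\ i\ne j}}\Gamma_i\Gamma_j\ne0
\qquad\text{and}\qquad
\sum_{i\in C}\Gamma_i^2>\sum_{\substack{i,j\in C\\ i\ne j}}|\Gamma_i\Gamma_j|
\qquad\text{whenever }|C|\ge2.
\end{equation}
These conditions are called $\Delta$--admissibility and $\partial$--admissibility. Under them he obtains a critical point if $\Omega$ is multiply connected, and also if the vorticities alternate in sign and have monotone moduli. The model case $\Gamma_i=(-1)^i$ violates both conditions for $N\ge5$. The first condition is also assumed in the theorem of Ahmedou, Bartsch and Fiernkranz \cite{abf} on closed surfaces.

Our main result makes no assumption on the vorticities.

\begin{thm}\label{intro1}
Let $\Gamma_1,\dots,\Gamma_N$ be nonzero real numbers, $p$ of them positive and $q$ negative, and let $k_0\ge2$. For an open and dense set of bounded $C^3$--domains $\Omega$ with $k_0$ holes, $H_\Omega$ has at least
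\begin{equation}\label{mu}
\mu:=\frac{(k_0+p-2)!}{(k_0-2)!}\cdot\frac{(k_0+q-2)!}{(k_0-2)!}
\end{equation}
nondegenerate critical points in $\CF_N\Omega$.
\end{thm}

For $q=0$ the number $\mu$ is the modulus of the Euler characteristic of $\CF_N\Omega$, in agreement with the degree count of Chen and Lin \cite{cl} for equal vortices.

If the fluid circulates fast enough, one hole suffices and no genericity is needed.

\begin{thm}\label{intro2}
In every multiply connected bounded $C^3$--domain, vortices with arbitrary vorticities have an equilibrium once a sufficiently strong circulating flow is added.
\end{thm}

In simply connected domains, resonance can prevent existence. In the disc, $\sum_{i<j}\Gamma_i\Gamma_j\le0$ is necessary for an equilibrium, see \eqref{virial}. Even the strict inequality is not sufficient.

\begin{thm}\label{intro3}
There is $\Gamma\in(\IR\setminus\{0\})^5$ with $\sum_{i<j}\Gamma_i\Gamma_j<0$ which has no equilibrium in any domain close to the disc, although it is a limit of vectors which have an equilibrium in the disc.
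\end{thm}

More precise versions are theorems \ref{main}, \ref{circ} and \ref{counter}. We have not been able to remove the word ``generic'' from theorem \ref{intro1}, nor to treat one hole without strong circulation. We also do not decide whether Kuhl's theorem on alternating vorticities holds without \eqref{adm} in every simply connected domain.

The difficulty is that a resonant cluster can shrink to a point at no cost. For example, let $\Gamma=(2,2,-1)$ and let $c$ be a critical point of $h$. Along $(c+\eps,c-\eps,c)$, $\eps\to0$, the energy stays bounded and $\nabla H_\Omega\to0$. So the Palais--Smale condition fails in every domain, and a linking argument may end at a collision.

We use exact solutions instead of Palais--Smale sequences. Near a cluster the equilibrium equations are holomorphic. As a consequence, exact solutions can collide only on a set of parameters of real codimension two. Such a set does not separate, so the signed number of equilibria is a deformation invariant. We compute its sign with a non--variational deformation. It adds a strong force, tangent to $\partial\Omega$, which drives the vortices to the $k_0-1$ zeros of a holomorphic function. There the whole system becomes holomorphic and all solutions count positively.

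Several ingredients are borrowed. The codimension count is modelled on Jelonek's study \cite{jel} of the points where a polynomial map is not proper. O'Neil \cite{oneil} counted vortex equilibria in the plane by algebraic geometry. The convexity argument in lemma \ref{model} goes back to Stieltjes, see \cite[\S6.7]{szego}. Generic nondegeneracy was proved for the Dirichlet Green's function by Bartsch, Micheletti and Pistoia \cite{bmp}. Scale invariance in the half--plane is used by F\'ejoz and Wang \cite{fw} to keep two vortices away from the boundary. The linking behind theorem \ref{intro2} is Kuhl's.

Section \ref{results} contains the hypotheses and the precise statements. Section \ref{prelim} sets up the deformation and its degree. Collisions are analysed in section \ref{sing}, and the theorems are proved in section \ref{exist}.

\section{Statement of results}\label{results}

\subsection{Hypotheses and basic notation}

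\begin{assumption}
$\Omega\subset\IC$ is a bounded domain with $C^3$--boundary. Its boundary components are $\partial\Omega_0$ (the outer one) and $\partial\Omega_1,\dots,\partial\Omega_{k_0}$. We write $u_k$ for the harmonic function with $u_k=\delta_{kl}$ on $\partial\Omega_l$.
\end{assumption}

\begin{assumption}\label{hypG}
$G(x,y)=G^0(x,y)+\sum_{k,l}g^{kl}u_k(x)u_l(y)$, where $G^0$ is the Dirichlet Green's function and $(g^{kl})$ is a real symmetric matrix. We set $g(x,y)=G(x,y)+\frac1{2\pi}\ln|x-y|$ and $h(x)=g(x,x)$.
\end{assumption}

Every hydrodynamic Green's function has this form \cite[proposition 7]{fg}. If $f$ is conformal on $\overline\Omega$, we equip $f(\Omega)$ with $G(f^{-1}(x),f^{-1}(y))$. This takes the Dirichlet Green's function to that of $f(\Omega)$, and a hydrodynamic one to the one with the same periods.

\begin{definition}[Basic notation]
All vorticities are nonzero. For $C\subset\{1,\dots,N\}$ let
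\[
\Gamma_C:=\sum_{i\in C}\Gamma_i,\qquad Q_C:=\sum_{i,j\in C,\ i<j}\Gamma_i\Gamma_j .
\]
We call $C$ \emph{resonant} if $|C|\ge2$ and $Q_C=0$. In that case $\Gamma_C^2=\sum_{i\in C}\Gamma_i^2>0$. We write $\IP_n\cong\IC^n$ for the space of complex polynomials of degree less than $n$. A subset of $\IR^m$ has \emph{codimension two} if its Hausdorff dimension is at most $m-2$.
\end{definition}

\subsection{Main results}

Let $\mathcal U\subset\IP_{3N}$ be an open ball around $0$, so small that $\mathrm{id}+\phi$ is injective near $\overline\Omega$ for all $\phi\in\mathcal U$. Put $\Omega_\phi:=(\mathrm{id}+\phi)(\Omega)$.

\begin{thm}\label{main}
Let $k_0\ge2$, let $\Gamma\in(\IR\setminus\{0\})^N$, and let $\mu$ be given by \eqref{mu}.
\begin{enumerate}
\item[(i)] For all $\phi\in\mathcal U$ outside a set of codimension two, the critical set of $H_{\Omega_\phi}$ is nonempty and compact. If no set is resonant, this holds for every $\phi$.
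\item[(ii)] For almost every $\phi\in\mathcal U$, the function $H_{\Omega_\phi}$ has finitely many critical points, all nondegenerate, and their Morse indices satisfy $\sum_z(-1)^{N+\ind z}\ge\mu$.
\item[(iii)] For $P\in\IP_N$ let $\psi_P$ be a real harmonic polynomial with $4\pi\,\partial_\zeta\psi_P=P$. In the domain $\Omega$ itself, $H_\Omega+2\sum_i\Gamma_i\psi_P(z_i)$ has a critical point for all $P$ outside a set of codimension two.
\end{enumerate}
\end{thm}

The term added in (iii) describes an irrotational background flow, as in \cite{bp}. Theorem \ref{intro1} follows from (ii). Indeed, $g$ depends continuously on the domain in $C^\infty_{\mathrm{loc}}$, so nondegenerate critical points survive small deformations of the domain.

\begin{thm}\label{circ}
Let $k_0\ge1$ and $\Gamma\in(\IR\setminus\{0\})^N$. There is $\lambda_0$ such that
\[
H_{\Omega,\lambda}(z):=H_\Omega(z)+2\lambda\sum_i\Gamma_iu_0(z_i)
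\]
has a critical point in $\CF_N\Omega$ whenever $|\lambda|\ge\lambda_0$.
\end{thm}

If $\sum_i\Gamma_i\ne0$, then $H_{\Omega,\lambda}$ is itself the Kirchhoff--Routh path function of $G+\lambda(u_0(x)+u_0(y))/\sum_i\Gamma_i$. For a hydrodynamic Green's function this amounts to a shift of the periods.

\begin{thm}\label{counter}
Let $\ID$ be the unit disc and $\Gamma^{\delta,\eps}:=(1,1,1,-\frac12-\delta,-\frac35-\eps)$. There is $\eps_0>0$ such that the following holds for $0<\eps,\delta\le\eps_0$.
\begin{enumerate}
\item[(i)] The vector $\Gamma^{0,\eps}$ satisfies $\sum_{i<j}\Gamma_i\Gamma_j=-\frac52\eps$. It has no equilibrium in $f(\ID)$ if $f$ is conformal on $\ID$ with $|f''/f'|\le\eps_0$.
\item[(ii)] The vector $\Gamma^{\delta,\eps}$ has an equilibrium in $\ID$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{prelim}

\subsection{Preliminary results}

For $z\in\Omega^N$, collisions allowed, define a holomorphic function and a meromorphic form on $\Omega$ by
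\[
W_z(\zeta):=-4\pi\sum_j\Gamma_j\,\partial_\zeta g(\zeta,z_j),\qquad
\omega_z:=\Big(\sum_j\frac{\Gamma_j}{\zeta-z_j}+W_z(\zeta)\Big)\dif\zeta .
\]
The function $W_z(\zeta)$ is smooth in $(z,\zeta)$. Since $\omega_z=-4\pi\sum_j\Gamma_j\partial_\zeta G(\zeta,z_j)\,\dif\zeta$, the form $\omega_z$ is conformally invariant. For $z\in\CF_N\Omega$, differentiation gives
\begin{equation}\label{E}
\nabla_{z_i}H_\Omega(z)=-\frac{\Gamma_i}{\pi}\,\overline{E_i(z)},\qquad
E_i(z):=\sum_{j\ne i}\frac{\Gamma_j}{z_i-z_j}+W_z(z_i).
\end{equation}

Let $\omega$ be a form with at most a simple pole at $a$, and let $w$ be a holomorphic coordinate with $w(a)=0$. Write $\omega=(m/w+\sum_{r\ge0}c_rw^r)\,\dif w$, so that $c_r=\Res_a(w^{-r-1}\omega)$. We call
\[
J_n(\omega,w):=\sum_{r<n}c_rw^r\in\IP_n
\]
the \emph{regular jet} of $\omega$. If $\omega=(m/(\zeta-a)+e+O(\zeta-a))\,\dif\zeta$, then
\begin{equation}\label{change}
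w'(a)\,c_0=e-\frac m2\,\frac{w''(a)}{w'(a)} .
\end{equation}
In particular, for conformal $f$ the configuration $(f(z_1),\dots,f(z_N))$ is an equilibrium in $f(\Omega)$ if and only if
\begin{equation}\label{transplant}
E_i(z)-\frac{\Gamma_i}2\,\frac{f''(z_i)}{f'(z_i)}=0\qquad\text{for all }i.
\end{equation}
Finally, for distinct points $x_i$, $i\in C$, we have the elementary identities
\begin{equation}\label{ident}
\sum_{i\in C}\Gamma_i\sum_{j\in C\setminus\{i\}}\frac{\Gamma_j}{x_i-x_j}=0,\qquad
\sum_{i\in C}\Gamma_ix_i\sum_{j\in C\setminus\{i\}}\frac{\Gamma_j}{x_i-x_j}=Q_C .
\end{equation}

\subsection{A general degree argument}

Fix bounded holomorphic functions $A,B$ on $\Omega$ and a function $\vartheta\in C_c^\infty(\Omega,[0,1])$; they will be chosen in subsection \ref{two}. Fix also a smooth $\eta:\IC\to[0,1]$ with $\eta(0)=0$ and $\eta(\tau)=1$ for $|\tau|\ge1$. For $\tau\in\IC$ put
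\begin{align*}
W_z^\tau&:=\Big(1-\eta(\tau)\prod_j\vartheta(z_j)\Big)W_z+\tau B,\\
E_i^\tau(z)&:=\sum_{j\ne i}\frac{\Gamma_j}{z_i-z_j}+W_z^\tau(z_i)+\tau^2\Gamma_iA(z_i).
\end{align*}
Then $E^0=E$. Since $\vartheta$ has compact support,
\begin{equation}\label{close}
E_i^\tau(z)=E_i(z)+\tau^2\Gamma_iA(z_i)+O(1+|\tau|)\qquad\text{uniformly on }\CF_N\Omega.
\end{equation}
We consider the system
\begin{equation}\label{system}
E_i^\tau(z)=P(z_i),\quad i=1,\dots,N,\qquad\text{with parameters }(\tau,P)\in\IC\times\IP_N .
\end{equation}
By Lagrange interpolation, each $(\tau,z)$ solves \eqref{system} for exactly one $P=\Pi(\tau,z)$. This defines a smooth map
\[
\Psi:\IC\times\CF_N\Omega\to\IC\times\IP_N,\qquad \Psi(\tau,z):=(\tau,\Pi(\tau,z)),
\]
between oriented manifolds of real dimension $2N+2$. Evaluation at $z_1,\dots,z_N$ is a complex linear isomorphism $\IP_N\to\IC^N$. Hence, at a solution of \eqref{system}, the determinant of $\Dif\Psi$ has the same sign as the real Jacobian of $z\mapsto(E_i^\tau(z)-P(z_i))_i$. We call it the \emph{sign} of the solution.

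Let $\CA$ be the set of all limits of sequences $\Psi(\tau_\nu,z^\nu)$ in which $z^\nu$ leaves every compact subset of $\CF_N\Omega$.

\begin{lemma}[general degree argument]\label{degree}
Suppose that $\CA$ has codimension two. Then there is an integer $d$ such that, for every regular value $(\tau,P)\notin\CA$ of $\Psi$, the system \eqref{system} has finitely many solutions and their signs add up to $d$. If $d\ne0$, the solution set is nonempty and compact for every $(\tau,P)\notin\CA$.
\end{lemma}

\begin{proof}
The set $\CA$ is closed by a diagonal argument. Its complement is connected: given two points of the complement, almost every small translate of the segment joining them misses $\CA$. Over this complement $\Psi$ is proper, by the definition of $\CA$. Let $d$ be its Brouwer degree there.
\end{proof}

\section{Singularities of $H_\Omega$}\label{sing}

This section proves the following proposition, for any number of holes and any choice of $A,B,\vartheta,\eta$.

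\begin{prop}\label{compact}
\begin{enumerate}
\item[(a)] $\CA$ has codimension two in $\IC\times\IP_N$, and $\{P:(0,P)\in\CA\}$ has codimension two in $\IP_N$. If no set is resonant, then $\CA=\emptyset$.
\item[(b)] There is a set of codimension two in $\mathcal U$, depending only on $\Omega$, $G$ and $\Gamma$, outside which $(0,0)\notin\CA$ for the domain $\Omega_\phi$.
\item[(c)] $H_{\Omega_\phi}$ is a Morse function for almost every $\phi\in\mathcal U$.
\end{enumerate}
\end{prop}

\subsection{Interior collisions}

Let $C$ be a set of $n\ge1$ indices. For distinct points $x=(x_i)_{i\in C}$ in $\IC$, let $P_x\in\IP_n$ be the polynomial with
\[
P_x(x_i)=-\sum_{j\in C\setminus\{i\}}\frac{\Gamma_j}{x_i-x_j}\qquad\text{for all }i\in C.
\]
It is the external field that holds these vortices at rest. Let $\CB_C\subset\IP_n$ be the set of all limits of $P_x$ along sequences $x\to0$. For $n=1$ we have $\CB_C=\{0\}$.

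\begin{lemma}\label{B}
Let $n\ge2$. Then $\CB_C$ is an algebraic set of complex dimension at most $n-2$. It is empty unless $C$ is resonant.
\end{lemma}

\begin{proof}
The map $x\mapsto P_x$ is rational and regular on $\CF_n\IC$. Its graph is irreducible of dimension $n$. Its closure $Z\subset\IC^n\times\IP_n$ is the same in the Euclidean and the Zariski topology, so $\CB_C=\{P:(0,P)\in Z\}$ is algebraic.

The variety $Z$ is invariant under the translations $(x,P)\mapsto((x_i+c)_i,P(\cdot-c))$. Therefore its part over the line $\{(c,\dots,c):c\in\IC\}$ is isomorphic to $\IC\times\CB_C$. As $n\ge2$, this part is a proper closed subvariety of $Z$. Hence $1+\dim\CB_C\le n-1$.

By \eqref{ident}, $Q_C=-\sum_i\Gamma_ix_iP_x(x_i)$. The right hand side tends to $0$ if $x\to0$ while $P_x$ converges.
\end{proof}

\begin{lemma}\label{limit}
Let $V_\nu\to V$ and $A_\nu\to A_\infty$ be holomorphic functions converging uniformly on a disc around $a$. Suppose that distinct points $z_i^\nu\to a$, $i\in C$, satisfy
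\[
\sum_{j\in C\setminus\{i\}}\frac{\Gamma_j}{z_i^\nu-z_j^\nu}+V_\nu(z_i^\nu)+\Gamma_iA_\nu(z_i^\nu)=0\qquad\text{for all }i\in C.
\]
Let $w$ solve $w''=-2A_\infty w'$ with $w(a)=0$ and $w'(a)=1$. Then
\[
J_n\Big(\Big(\frac{\Gamma_C}{\zeta-a}+V\Big)\dif\zeta,\ w\Big)\in\CB_C .
\]
\end{lemma}

\begin{proof}
Define $w_\nu$ in the same way from $A_\nu$. Then $w_\nu\to w$, and for large $\nu$ the $w_\nu$ are injective on a fixed disc around $a$. Put $x_i^\nu:=w_\nu(z_i^\nu)\to0$ and write
\[
\Big(\sum_{j\in C}\frac{\Gamma_j}{\zeta-z_j^\nu}+V_\nu\Big)\dif\zeta
=\Big(\sum_{j\in C}\frac{\Gamma_j}{w_\nu-x_j^\nu}+\tilde V_\nu(w_\nu)\Big)\dif w_\nu .
\]
The poles on both sides have the same residues, so $\tilde V_\nu$ is holomorphic on a fixed closed disc $\{|s|\le\rho\}$. It converges uniformly on the boundary circle, hence on the disc. Its limit $\tilde V$ satisfies $(\Gamma_C/(\zeta-a)+V)\,\dif\zeta=(\Gamma_C/w+\tilde V(w))\,\dif w$.

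By \eqref{change}, the assumed equations say that $\tilde V_\nu(x_i^\nu)=P_{x^\nu}(x_i^\nu)$ for all $i\in C$. Hermite's interpolation formula gives
\[
P_{x^\nu}(y)=\frac1{2\pi\mathrm i}\oint_{|s|=\rho}\frac{\tilde V_\nu(s)}{s-y}\Big(1-\prod_{j\in C}\frac{y-x_j^\nu}{s-x_j^\nu}\Big)\dif s .
\]
Thus $P_{x^\nu}$ converges to the Taylor polynomial of $\tilde V$ of degree $n-1$, which is the regular jet in question.
\end{proof}

\subsection{Boundary collisions}

We call a $C^1$ vector field $X$ on $\overline\Omega$ \emph{tangential} if it is tangent to $\partial\Omega$. We write $\dif H_\Omega(z)[X]:=\sum_i\langle\nabla_{z_i}H_\Omega(z),X(z_i)\rangle$.

\begin{lemma}\label{bdry}
\begin{enumerate}
\item[(i)] If $X$ is tangential, then $\dif H_\Omega[X]$ is bounded on $\CF_N\Omega$.
\item[(ii)] Let $z^*\in\overline\Omega^N$ and let $C=\{i:z^*_i=a\}$ be nonempty. There is a tangential field $X_a$, supported in an arbitrarily small neighbourhood of $a$ and vanishing at every $z^*_i$, such that
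\[
\lim_{z\to z^*}\dif H_\Omega(z)[X_a]=
\begin{cases}
-\frac1\pi Q_C&\text{if }a\in\Omega,\\[2pt]
\frac1{2\pi}\sum_{i\in C}\Gamma_i^2&\text{if }a\in\partial\Omega.
\end{cases}
\]
\item[(iii)] If $\nabla H_\Omega(z^\nu)$ is bounded, then all limit points of $z^\nu$ lie in $\Omega^N$. This remains true if the vorticities depend on $\nu$ and converge to nonzero limits.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to consider $z$ near a given $z^*\in\overline\Omega^N$. Group the indices according to the value of $z^*_i$. The terms of $H_\Omega$ that couple different groups have bounded gradient. Up to such terms, a group $C$ at a point $a\in\Omega$ contributes
\begin{equation}\label{intpart}
-\frac1{2\pi}\sum_{i,j\in C,\ i\ne j}\Gamma_i\Gamma_j\ln|z_i-z_j| .
\end{equation}

Now let $a\in\partial\Omega$. Choose a conformal map $\varphi$ from a relative neighbourhood of $a$ in $\overline\Omega$ onto an upper half--disc, with $\varphi(a)=0$, which takes $\partial\Omega$ to the diameter. By the Kellogg--Warschawski theorem \cite[\S3.3]{pom}, $\varphi$ is $C^2$ up to the boundary near $a$, with $\varphi'\ne0$. The difference
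\[
G^0(x,y)-\frac1{2\pi}\ln\frac{|\varphi(x)-\overline{\varphi(y)}|}{|\varphi(x)-\varphi(y)|}
\]
is harmonic in each variable and vanishes if either variable lies on $\partial\Omega$. By the maximum principle and Schwarz reflection, its gradient is bounded near $(a,a)$. So are the gradients of $u_k$ and $\ln|\varphi'|$. With $w_i=\varphi(z_i)$, and up to terms with bounded gradient, the group therefore contributes
\begin{equation}\label{bdpart}
\frac1{2\pi}\sum_{i,j\in C}\Gamma_i\Gamma_j\ln|w_i-\overline{w_j}|-\frac1{2\pi}\sum_{i,j\in C,\ i\ne j}\Gamma_i\Gamma_j\ln|w_i-w_j| .
\end{equation}

The derivative of $\ln|x-y|$ along a Lipschitz field is bounded. A tangential field, written in the coordinate $w$, is real on the diameter, so it extends by reflection to a Lipschitz field on the full disc. This proves (i).

For (ii), let $X_a$ be a real cutoff function times $\zeta-a$ or $\varphi/\varphi'$, respectively. Near $a$ this field generates the dilations of \eqref{intpart} or \eqref{bdpart}, which yields the stated constants. The remaining terms contribute $o(1)$, because $X_a(z_i)\to0$ for all $i$.

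For (iii), a bounded gradient would give $\dif H_\Omega(z^\nu)[X_a]\to0$, which contradicts (ii) for $a\in\partial\Omega$. All the estimates are locally uniform in $\Gamma$.
\end{proof}

\subsection{Proof of proposition \ref{compact}}

(a) Let $\Psi(\tau_\nu,z^\nu)=(\tau_\nu,P_\nu)\to(\tau,P)$ with $z^\nu\to z^*\notin\CF_N\Omega$. By \eqref{close} and lemma \ref{bdry}\,(iii), $z^*\in\Omega^N$. Let $a_1,\dots,a_k$ be the distinct components of $z^*$, so that $k<N$. Put $C_l:=\{i:z^*_i=a_l\}$ and $n_l:=|C_l|$. Near $a_l$ we apply lemma \ref{limit} with
\[
V_\nu=\sum_{j\notin C_l}\frac{\Gamma_j}{\zeta-z_j^\nu}+W_{z^\nu}^{\tau_\nu}-P_\nu,\qquad A_\nu=\tau_\nu^2A .
\]
The resulting coordinate $w_l$ depends smoothly on $(\tau,a_l)$, and we obtain
\begin{equation}\label{jets}
\Big(J_{n_l}\big(\omega_{z^*}+(W_{z^*}^\tau-W_{z^*}-P)\,\dif\zeta,\ w_l\big)\Big)_{l=1,\dots,k}\in\CB:=\CB_{C_1}\times\dots\times\CB_{C_k}.
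\end{equation}
At least one $n_l$ exceeds $1$. By lemma \ref{B}, $\CB$ is therefore a finite union of complex manifolds of dimension at most $N-k-1$. It is empty unless every $C_l$ with $n_l\ge2$ is resonant.

Fix the partition. For fixed $\tau$ and $a=(a_1,\dots,a_k)$, the left hand side of \eqref{jets} is an affine function of $P$. It is a bijection $\IP_N\to\IC^N$, since a polynomial in $\IP_N$ that vanishes to order $n_l$ at each $a_l$ is zero. Its inverse depends smoothly on $(\tau,a)$. Hence $(\tau,P)$ lies in the image of $\IC\times\CF_k\Omega\times\CB$ under a smooth map. This set has real dimension at most
\[
2+2k+2(N-k-1)=2N .
\]
With $\tau=0$ fixed, the same count gives $2N-2$. As there are finitely many partitions, (a) follows.

(b) Let $f=\mathrm{id}+\phi$ and suppose that $(0,0)\in\CA$ for $\Omega_\phi$. We use \eqref{jets} in $\Omega_\phi$ and pull it back by $f$. This yields a partition with $k<N$ and a point $a\in\CF_k\Omega$ such that
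\[
\Xi(a,\phi):=\big(J_{n_l}(\omega_{z^*},\,f-f(a_l))\big)_{l=1,\dots,k}\in\CB .
\]
Here $z^*_i=a_l$ for $i\in C_l$, and $\omega_{z^*}$ is the form belonging to $\Omega$. Each $C_l$ is a singleton or resonant, so the residue $\Gamma_{C_l}$ of $\omega_{z^*}$ at $a_l$ is nonzero.

We claim that $\phi\mapsto\Xi(a,\phi)\in\IC^N$ is a submersion. Write $f(\zeta)-f(a_l)=\sum_{s\ge1}f_s(\zeta-a_l)^s$. The coefficient $c_r=\Res_{a_l}\big((f-f(a_l))^{-r-1}\omega_{z^*}\big)$ depends only on $f_1,\dots,f_{r+2}$, and
\[
\frac{\partial c_r}{\partial f_{r+2}}=-(r+1)\,\Gamma_{C_l}\,f_1^{-r-2}\ne0 .
\]
So the Jacobian of $(c_0,\dots,c_{n_l-1})$ with respect to $(f_2,\dots,f_{n_l+1})$ is triangular and invertible. Since $\sum_l(n_l+2)\le3N$, Hermite interpolation lets us vary these Taylor coefficients independently at all the points $a_l$. This proves the claim.

Consequently $\Xi^{-1}(\CB)$ is a finite union of submanifolds of $\CF_k\Omega\times\mathcal U$ of real codimension at least $2k+2$. Its projection to $\mathcal U$ has codimension two.

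(c) For the partition into singletons, $\Xi(z,\phi)$ is the map $E$ of the domain $\Omega_\phi$, evaluated at $(f(z_i))_i$. The argument just given shows that it is a submersion. By the parametric transversality theorem, $0$ is a regular value of $\Xi(\cdot,\phi)$ for almost every $\phi$. By \eqref{E} this is the Morse property. \qed

\section{Degree and linking for $H_\Omega$}\label{exist}

\subsection{The case of at least two holes}\label{two}

We first choose $A$ and $\vartheta$.

\begin{lemma}\label{A}
There are a function $A\in C^1(\overline\Omega)$, holomorphic in $\Omega$, a tangential field $X$ and a function $\vartheta\in C_c^\infty(\Omega,[0,1])$ with the following properties. The function $A$ has exactly $k_0-1$ zeros $\zeta_1,\dots,\zeta_{k_0-1}$ in $\overline\Omega$, all simple and interior. We have $\vartheta=1$ near these zeros, and $\Re(AX)>0$ at all other points of $\overline\Omega$.
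\end{lemma}

\begin{proof}
Let $A_0:=\mathrm i\,\partial_\zeta u_0$. By Hopf's lemma, the field $\overline{A_0}=-\frac{\mathrm i}2\nabla u_0$ is nonzero and tangent along $\partial\Omega$. The unit tangent of $\partial\Omega$ turns by $2\pi(1-k_0)$ in total. So $A_0$ has $k_0-1$ zeros, counted with multiplicity, by the argument principle.

Take $\vartheta=1$ on an open neighbourhood $U$ of these zeros. Let $\eps\in\IC$ be small, with $-\eps$ a regular value of $A_0$. Put $A:=A_0+\eps$ and $X:=\overline{A_0+\eps\vartheta}$. Then $\Re(AX)=|A|^2$ on $U$ and $\Re(AX)>0$ on $\overline\Omega\setminus U$. Rouch\'e's theorem gives the number of zeros.
\end{proof}

The next lemma describes the vortices near one zero of $A$.

\begin{lemma}\label{model}
Let $C$ consist of $p'$ indices with $\Gamma_i>0$ and $q'$ indices with $\Gamma_i<0$. For all large $b>0$, the system
\begin{equation}\label{modeleq}
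\sum_{j\in C\setminus\{i\}}\frac{\Gamma_j}{x_i-x_j}-\Gamma_ix_i+b=0,\qquad i\in C,
\end{equation}
has at least $p'!\,q'!$ nondegenerate real solutions.
\end{lemma}

\begin{proof}
The real solutions are the critical points of
\[
F(x):=\frac12\sum_i(\Gamma_ix_i-b)^2-\sum_{i<j}\Gamma_i\Gamma_j\ln|x_i-x_j| .
\]
Fix an order of the positive vortices and an order of the negative ones. Let $K$ be the convex set of all $x$ that respect these orders strictly and satisfy $x_i\sign\Gamma_i\ge R$ for all $i$.

The interactions between vortices of equal sign are convex on $K$. The other interactions have Hessian $O(R^{-2})$. So we can fix $R$, independently of $b$, such that the Hessian of $F$ is positive definite on $K$. Moreover, $F\to\infty$ at infinity and at collisions within $K$. Hence $F$ attains its minimum on $K$.

Suppose that $|x_i|=R$ for some $i$ at the minimum. The function $Y(s):=\sign(s)\max\{0,2R-|s|\}$ is $1$--Lipschitz on $\{|s|\ge R\}$, and $(x_j+tY(x_j))_j\in K$ for small $t>0$. The derivative of $F$ in this direction is at most
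\[
\sum_j\big(\Gamma_j^2|x_j|-b|\Gamma_j|\big)|Y(x_j)|+\sum_{j<l}|\Gamma_j\Gamma_l|\le M-bR|\Gamma_i| ,
\]
with $M$ independent of $b$. This is negative for large $b$, a contradiction. So each of the $p'!\,q'!$ disjoint sets $K$ contains a nondegenerate critical point.
\end{proof}

Fix $b$ so large that lemma \ref{model} applies to every $C\subset\{1,\dots,N\}$. Choose $\kappa_l\in\IC$ with $\kappa_l^2A'(\zeta_l)=-1$, and let $B$ be a polynomial with $B(\zeta_l)=b/\kappa_l$ for all $l$. By proposition \ref{compact}\,(a), lemma \ref{degree} applies.

\begin{prop}\label{positive}
With these choices, $d\ge\mu$.
\end{prop}

\begin{proof}
We first show that all solutions have positive sign when $\tau$ is large. Let $z$ solve \eqref{system} with $|P|\le1$, $|\Im\tau|\le1$ and $\Re\tau$ large. Multiply the $i$-th equation by $\Gamma_iX(z_i)$, sum over $i$ and take real parts. By \eqref{E} and lemma \ref{bdry}\,(i), the sum $\Re\sum_i\Gamma_iX(z_i)E_i(z)=-\pi\,\dif H_\Omega(z)[X]$ is bounded. Since $\tau^2=|\tau|^2+O(|\tau|)$, we obtain from \eqref{close} that
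\[
\sum_i\Gamma_i^2\Re(AX)(z_i)=O(1/|\tau|).
\]
So for large $\Re\tau$ every $z_i$ lies near a zero of $A$, in the interior of $\{\vartheta=1\}$. There $W_z^\tau=\tau B$, and the system \eqref{system} is holomorphic in $z$. Thus each nondegenerate solution has sign $+1$.

Next we construct solutions for $P=0$ and large real $\tau$. Distribute the indices over sets $C_1,\dots,C_{k_0-1}$, possibly empty, and substitute $z_i=\zeta_l+\kappa_lx_i/\tau$ for $i\in C_l$. Then
\[
\frac{\kappa_l}{\tau}E_i^\tau(z)=\sum_{j\in C_l\setminus\{i\}}\frac{\Gamma_j}{x_i-x_j}-\Gamma_ix_i+b+O(1/\tau)
\]
in $C^1$, locally uniformly in $x$. Let $C_l$ contain $p_l$ positive and $q_l$ negative vortices. By lemma \ref{model} and the implicit function theorem, this distribution produces at least $\prod_lp_l!\,q_l!$ nondegenerate solutions. Different distributions produce different solutions.

There are $(k_0+p-2)!/(k_0-2)!$ ways to arrange $p$ labelled objects in $k_0-1$ ordered lists, and similarly for $q$. Summing over all distributions, we therefore obtain at least $\mu$ nondegenerate solutions. They persist for all parameters near $(\tau,0)$. By Sard's theorem, among these parameters there is a regular value outside $\CA$. For this value all solutions count $+1$, so $d\ge\mu$.
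\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply proposition \ref{positive} in the domain $\Omega_\phi$. For $(\tau,P)=(0,0)$, the solutions of \eqref{system} are the critical points of $H_{\Omega_\phi}$. So (i) follows from lemma \ref{degree} and proposition \ref{compact}\,(a),\,(b).

For almost every $\phi$, the point $(0,0)$ is in addition a regular value of $\Psi$, by proposition \ref{compact}\,(c). By \eqref{E}, the map $E$ differs from the gradient by real factors and by complex conjugation in each of the $N$ components. So the sign of a critical point $z$ is $(-1)^{N+\ind z}$, and (ii) follows.

Finally, the critical points in (iii) are the solutions of \eqref{system} in $\Omega$ for the parameter $(0,P)$. Hence (iii) follows from lemma \ref{degree} and proposition \ref{compact}\,(a).
\end{proof}

For $k_0=1$ the function $A$ has no zeros, and the same argument gives $d=0$. The next subsection therefore uses a linking instead.

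\subsection{The case $\pi_1(\Omega)\ne0$ with strong circulation}

\begin{proof}[Proof of theorem \ref{circ}]
Replacing $\Gamma$ by $-\Gamma$ if necessary, we assume $\lambda>0$. Let $K^+:=\{u_0\ge1-\delta\}$, and let $K^-$ be the component of $\{u_0\le\delta\}$ that contains $\partial\Omega_1$. For small $\delta$ these are disjoint closed collars in $\overline\Omega$, homeomorphic to $S^1\times[0,1]$, on which $\nabla u_0\ne0$. Let $\Sigma$ be the union of their two boundary curves inside $\Omega$. Put
\[
\overline\CD:=\prod_iK^{\sign\Gamma_i},\qquad\CD:=\overline\CD\cap\CF_N\Omega .
\]
In $\overline\CD$ only vortices of equal sign can collide.

Choose $\chi\in C_c^\infty(\Omega)$ with $\pm\chi\ge0$ on $K^\pm$ and $\chi\ne0$ on $\Sigma$. The field $X_0:=\chi\nabla u_0$ points into the collars along $\Sigma$. By lemma \ref{bdry}\,(i), there is $M$, independent of $\lambda$, such that on $\CD$
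\[
\dif H_{\Omega,\lambda}(z)[X_0]\ge-M+2\lambda\sum_i|\Gamma_i\chi(z_i)|\,|\nabla u_0(z_i)|^2 .
\]
Choose $\lambda_0$ such that the right hand side exceeds $1$ whenever $\lambda\ge\lambda_0$ and some $z_i$ lies on $\Sigma$.

Let $\lambda\ge\lambda_0$ and suppose that $H_{\Omega,\lambda}$ has no critical point. For each $z^*\in\overline\CD$ we find a tangential field $X$ which, along $\Sigma$, vanishes or points into the collars, and which satisfies $\dif H_{\Omega,\lambda}[X]\ge1$ in $\CD$ near $z^*$.
\begin{itemize}
\item If some $z^*_i\in\Sigma$, take $X=X_0$.
\item Otherwise, if $z^*\notin\CF_N\Omega$, take a suitable real multiple of a field $X_a$ from lemma \ref{bdry}\,(ii), where $a$ is a boundary point or a collision point. This is possible because $Q_C>0$ for vortices of equal sign. The term containing $\lambda$ does not change the limit in that lemma.
\item In the remaining case, let $X$ be supported near the points $z^*_i$, with $X(z^*_i)$ a large multiple of $\nabla_{z_i}H_{\Omega,\lambda}(z^*)$.
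\end{itemize}
Patch finitely many of these fields $X_\alpha$ by a smooth partition of unity $(\rho_\alpha)$ on $\overline\CD$, and consider the flow $\Phi_t$ of
\[
\dot z_i=\sum_\alpha\rho_\alpha(z)X_\alpha(z_i).
\]
Along an orbit, all vortices follow the same time--dependent Lipschitz field. This field is tangent to $\partial\Omega$ and does not point out of the collars. So $\Phi_t$ maps $\CD$ to $\CD$ for all $t\ge0$, and $H_{\Omega,\lambda}\circ\Phi_t\ge H_{\Omega,\lambda}+t$.

Let $\Theta:\CD\to(S^1)^N$ record the angular coordinates in the collars. Letting the vortices run through disjoint circles gives a map $\gamma_0:(S^1)^N\to\CD$ with $\Theta\circ\gamma_0=\mathrm{id}$. Then $\Theta\circ\Phi_t\circ\gamma_0$ has degree one and is onto. So for every $t$ the image of $\Phi_t\circ\gamma_0$ meets $\mathcal S:=\Theta^{-1}(e)$, where $e$ is a fixed point of $(S^1)^N$ with distinct entries. On $\mathcal S$ the vortices are uniformly separated, and $h$ is bounded above. Hence $H_{\Omega,\lambda}$ is bounded above on $\mathcal S$. This is a contradiction for large $t$.
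\end{proof}

\subsection{The simply connected case}

In the disc, $g(x,y)=\frac1{2\pi}\ln|1-x\bar y|$ up to a constant. With $M_r:=\sum_j\Gamma_jz_j^r$ we have $W_z(\zeta)=\sum_{r\ge1}\overline{M_r}\,\zeta^{r-1}$. By \eqref{ident},
\begin{equation}\label{virial}
\sum_i\Gamma_iz_iE_i(z)=\sum_{i<j}\Gamma_i\Gamma_j+\sum_{r\ge1}|M_r|^2 .
\end{equation}

\begin{lemma}\label{triple}
If $C$ carries the vorticities $(1,1,-\frac12)$, then every $P\in\CB_C$ satisfies $P(0)=P'(0)=0$.
\end{lemma}

\begin{proof}
After a translation that tends to $0$, the vortices sit at $x_1,x_2,0$. Write $P_x=c_0+c_1\zeta+c_2\zeta^2$, with convergent coefficients. The first identity in \eqref{ident} gives $P_x(x_1)+P_x(x_2)=\frac12c_0$, so $c_0\to0$. By definition $c_0=1/x_1+1/x_2$. Hence $x_1+x_2=c_0x_1x_2$ and $x_2/x_1\to-1$. The second identity gives $x_1P_x(x_1)+x_2P_x(x_2)=0$. Dividing it by $x_1^2$, we find $c_1\to0$.
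\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
(i) Suppose the claim fails. By \eqref{transplant} there are $\eps_\nu\to0$, holomorphic functions $A_\nu\to0$ uniformly on $\ID$, and configurations $z^\nu\in\CF_5\ID$ with
\[
E_i(z^\nu)+\Gamma_iA_\nu(z_i^\nu)=0\qquad\text{for }\Gamma=\Gamma^{0,\eps_\nu}.
\]
By lemma \ref{bdry}\,(iii), a subsequence converges in $\ID^5$. By \eqref{virial}, $W_{z^\nu}\to0$ locally uniformly.

Let $\rho_\nu$ be the diameter of the configuration. We may assume that $(z_i^\nu-z_4^\nu)/\rho_\nu\to x_i$; the $x_i$ are not all equal. In the rescaled equations, the terms coming from $W_{z^\nu}$ and $A_\nu$ tend to $0$ uniformly near the points $x_i$. By \eqref{ident}, every group of at least two coinciding $x_i$ is resonant for $\Gamma^{0,0}$.

We list these groups. Suppose that $C$ contains $s$ of the indices $1,2,3$. According as $C\cap\{4,5\}$ is $\emptyset$, $\{4\}$, $\{5\}$ or $\{4,5\}$, the number $Q_C$ equals
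\[
\tfrac12s(s-1),\qquad\tfrac12s(s-2),\qquad\tfrac1{10}s(5s-11),\qquad\tfrac1{10}(5s-1)(s-3).
\]
So the only proper resonant sets are the triples $\{i,j,4\}$ with $i<j\le3$. Two cases remain.

Suppose first that the $x_i$ are distinct. Then they form an equilibrium in the plane. We have $x_4=0$ and may scale so that $x_5=1$. Let $S(x)=\prod_{i\le3}(x-x_i)$. The equations for $i\le3$ say that
\[
x(x-1)S''+\big(1-\tfrac{11}5x\big)S'
\]
vanishes at the roots of $S$. Comparing leading coefficients, this cubic equals $-\frac35S$. The linear coefficients now give $S'(0)=0$, and then the constant ones give $S(0)=0$. So $x_i=x_4$ for some $i\le3$, a contradiction.

Otherwise we may assume $x_1=x_2=x_4=0$ and $x_3,x_5\ne0$. By lemmas \ref{limit} and \ref{triple}, the function $V(x)=(x-x_3)^{-1}-\frac35(x-x_5)^{-1}$ satisfies $V(0)=V'(0)=0$. This means $x_5/x_3=\frac35$ and $(x_5/x_3)^2=\frac35$, which is impossible.

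(ii) Place the vortices on $(-1,1)$ in the order $1,4,2,5,3$. For small $\delta,\eps>0$, every set $C$ of at least two consecutive vortices has $Q_C<0$. Indeed, $Q_{\{1,4,2\}}=-2\delta$, the full set gives $-\frac{12}5\delta-\frac52\eps+\delta\eps$, and the other values are negative already for $\delta=\eps=0$. Up to a constant,
\[
\pi H_\ID=-\sum_{i<j}\Gamma_i\Gamma_j\ln|z_i-z_j|-\sum_{r\ge1}\frac{|M_r|^2}{2r}.\]
Let $m_{ij}$ be the largest gap between neighbours from $z_i$ to $z_j$, so that $m_{ij}\le|z_i-z_j|\le4m_{ij}$. Then
\[
\pi H_\ID\le O(1)+\int_0^2\ \sum_{i<j,\ m_{ij}<s}\Gamma_i\Gamma_j\ \frac{\dif s}s .
\]
The inner sum is $\sum Q_C$, taken over the blocks formed by joining neighbours at distance less than $s$. It is zero for $s$ below the smallest gap, and at most a negative constant above it. Hence $H_\ID\to-\infty$ when the smallest gap tends to $0$. The same happens when the gaps stay bounded below and a vortex approaches $\pm1$.

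So $H_\ID$ attains a maximum among these ordered collinear configurations. Since $H_\ID$ is invariant under complex conjugation, this maximum is a critical point in $\CF_5\ID$.
\end{proof}

\end{document}
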